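\documentclass[12pt,a4paper,leqno]{article}

\usepackage{theorem}
\usepackage{amsmath,amssymb}

\theoremstyle{change}
{\theorembodyfont{\itshape}
  \newtheorem{lemma}{Lemma.}[section]
  \newtheorem{proposition}[lemma]{Proposition.}}
{\theorembodyfont{\rmfamily}
  \newtheorem{remark}[lemma]{Remark.}
  \newtheorem{example}[lemma]{Example.}}

\def\proof{\noindent{\it Proof.}\enspace}
\def\endproof{\quad$\square$}
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\wh#1{\widehat{#1}}
\def\ol#1{\overline{#1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\thispagestyle{empty}

\begin{center}
  {\LARGE\bf Smooth Toric Varieties with}

  \medskip

  {\LARGE\bf Prescribed Projective Reduction}

  \bigskip
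\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that every projective toric variety $Z$ is the projective
reduction of a smooth complete non-projective toric variety $X$ of any
given dimension $n\ge\max(3,\dim Z)$. For any fixed $k$, one can
arrange that every $k$ points of $X$ have a common affine
neighbourhood. In particular, no finite part of the Kleiman--Chevalley
condition guarantees a single non-constant map from a smooth complete
toric threefold to projective space. For $n\ge4$ one can arrange in
addition that arbitrarily many quasi-projective open sets are needed
to cover $X$.
\end{abstract}

\section*{Introduction}

A {\it projective reduction\/} of a complete complex variety $X$ is a
morphism $q\colon X\to Z$ to a projective variety which is universal
among morphisms from $X$ to quasi-projective varieties. A'Campo-Neuen
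and Hausen \cite{AH} showed that a complete toric variety has a
projective reduction, that it is again toric, and how to read it off
from the fan. The present article solves the inverse problem: which
varieties $Z$ occur if $X$ is smooth, and even very close to being
projective?

Closeness to projectivity has a classical measure. A variety has {\it
property $A_k$\/} if any $k$ of its points lie in an affine open
subset. Kleiman \cite{Kl} proved Chevalley's conjecture that a smooth
complete variety with property $A_k$ for all $k$ is projective.
W\l odarczyk \cite{Wl2} and Benoist \cite{Be} extended this criterion,
the latter to all normal varieties. Every toric variety has property
$A_2$, see \cite{Wl1}. At the opposite extreme are the complete toric
varieties whose projective reduction is a point. Singular examples are
discussed in \cite{Fu} and \cite{AH}, and smooth threefolds of this
kind were found by Fujino and Payne \cite{FP}.

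Our first result says that neither smoothness nor any of the
properties $A_k$ restricts the projective reduction. The underlying
fans are built in Section~1, and the proof is completed in Section~3.

\bigskip

\noindent{\bf Theorem 1.}\enspace{\it Let $Z$ be a projective toric
variety, let $n\ge\max(3,\dim Z)$ and let $k\ge2$. Then there are a
smooth complete non-projective toric variety $X$ of dimension $n$ and
a surjective toric morphism $q\colon X\to Z$ such that
\begin{enumerate}
\item[\rm (i)] any $k$ points of $X$ have a common affine open
  neighbourhood,
\item[\rm (ii)] every nef line bundle on $X$ is pulled back from $Z$,
  and $q$ is the projective reduction of $X$.
\end{enumerate}}

The bound on $n$ is sharp, because complete toric varieties of
dimension at most two are projective. If $Z$ is a point, we obtain
smooth complete toric threefolds with property $A_k$ and without
non-trivial nef line bundles; the examples of \cite{FP} give the case
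$k=2$. If $\dim Z=n$, we obtain a resolution of $Z$ that has no more
maps to projective varieties than $Z$ itself.

A second measure of non-projectivity is the least number of
quasi-projective open subsets covering $X$. Non-toric threefolds
needing arbitrarily many affine charts appear in \cite{RV}. In
Section~2 we give a construction showing that, from dimension four on,
the number of quasi-projective charts is controlled neither by $A_k$
nor by the projective reduction:

\bigskip

\noindent{\bf Theorem 2.}\enspace{\it In Theorem 1, suppose $n\ge4$
and let $m\ge1$. Then $X$ can be chosen such that, in addition to
{\rm (i)} and {\rm (ii)}, it is not the union of $m$ quasi-projective
open subsets.}

\bigskip

The open subsets in Theorem 2 need not be invariant. Both theorems
rest on cyclic arrangements of two-dimensional cones, which we call
spirals. They are relatives of the twisted prism in \cite{Od},
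Section~2.3, and \cite{AH}, Example~3.1. The inequality that makes
them work is the one behind Edelsbrunner's acyclicity theorem
\cite{Ed}. Explicit spirals are given in \ref{ex3} and \ref{ex4}.

These are existence results within toric geometry. They do not settle
the quotient problem of \cite{AH} for more general varieties or
groups, and we do not know whether Theorem 2 holds for $n=3$.

\section*{Notation}

We use the standard dictionary between fans and toric varieties, see
\cite{CLS}. Throughout, $N$ is a lattice of rank $n$ and
$M:=\Hom(N,\ZZ)$. The toric variety of a fan $\Delta$ is $X_\Delta$,
and $x_\tau\in X_\Delta$ is the distinguished point of
$\tau\in\Delta$. A cone is {\it regular\/} if it is generated by part
of a lattice basis. Every fan $\Delta$ has a refinement $\Delta'$ by
regular cones which contains all regular cones of $\Delta$ and for
which $X_{\Delta'}\to X_\Delta$ is projective (\cite{CLS},
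Theorem~11.1.9).

A function $N_\RR\to\RR$ which is linear on the cones of a complete
fan is {\it strictly convex\/} if it is convex and is given by
different linear forms on different maximal cones. It suffices to
check this across each {\it wall}, that is, each cone of dimension
$n-1$. The fan is {\it projective\/} if such a function exists. A star
subdivision of a projective fan at a new ray is projective, and the
function may be kept unchanged on the old rays. If the ray generators
of a complete simplicial fan are moved slightly, then one obtains a
complete simplicial fan of the same combinatorial type, and
projectivity is preserved.

A finite set of cones is {\it separable\/} if one can attach to each
of its members $\gamma$ a rational linear form $u_\gamma$ such that
for any two members $\gamma,\gamma'$ we have
$$ u_\gamma-u_{\gamma'}\ge0\ \text{ on }\gamma,\qquad
   \{x\in\gamma;\ u_\gamma(x)=u_{\gamma'}(x)\}=\gamma\cap\gamma' .$$
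We then say that the $u_\gamma$ {\it separate\/} the cones. A complete
fan is {\it $k$-separable\/} if every set of at most $k$ of its
maximal cones is separable. The maximal cones of a projective fan are
separated by the linear pieces of a rational strictly convex function.

Finally, given a finite set $U$ of linear forms and a cone $\tau$, we
write
$$ U(\tau):=\{u\in U;\ u\ge u'\text{ on }\tau\text{ for all }u'\in U\}.$$

\section{Construction of Fans with Long Spirals}

Let $\tau_1,\ldots,\tau_r$ be pairwise distinct cones in $N_\RR$,
where $r\ge2$ and indices are read modulo $r$. We call them a {\it
spiral\/} if there are a vector $o\in N_\RR$ and points
$p_i,q_i\in\tau_i$, with $p_i$ in the relative interior of $\tau_i$,
such that
$$ p_i-q_{i+1}=o\qquad\text{for all }i. $$

\begin{lemma}\label{spiral}
  Let $\tau_1,\ldots,\tau_r$ be a spiral and let $U$ be a finite set
  of linear forms. If none of the sets $U(\tau_i)$ is empty, then they
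  are all equal.
\end{lemma}

\proof Choose arbitrary forms $u_i\in U(\tau_i)$. Then
$$ u_i(o)=u_i(p_i)-u_i(q_{i+1})\ \ge\
   u_{i+1}(p_i)-u_{i+1}(q_{i+1})=u_{i+1}(o). $$
Going once around the spiral, we see that equality holds for every
$i$. Hence $u_i(p_i)=u_{i+1}(p_i)$. The form $u_i-u_{i+1}$ is
non-negative on $\tau_i$ and vanishes at a relative interior point, so
it vanishes on $\tau_i$. This shows $U(\tau_{i+1})\subset U(\tau_i)$
for every $i$. \endproof

\bigskip

We shall place in each maximal cone of a given fan a spiral passing
through all generators of that cone. The spiral will follow a cycle in
the edge graph of a polytope, provided by the next lemma.

\begin{lemma}\label{cycle}
  Let $\Pi\subset\RR^s$ be a rational polytope of dimension $s\ge2$
  and let $k\ge2$. Then there is a rational polytope
  $\Pi'\subset\RR^s$ whose edge graph contains a simple cycle of
  length greater than $k$ having all vertices of $\Pi$ among its
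  vertices.
\end{lemma}

\proof Assume that $0$ is an interior point of $\Pi$. Star
subdivisions turn the fan over the faces of $\Pi$ into a simplicial
fan $\Phi$. It carries a rational strictly convex function $g$ which
is positive outside $0$ and equals $1$ at the vertices of $\Pi$.

Choose a linear surjection $\RR^s\to\RR^2$ mapping the vertices of
$\Pi$ to pairwise different rays, and number the vertices
$w_1,\ldots,w_t$ in the resulting cyclic order. Consecutive image rays
enclose an angle less than $\pi$. Therefore the cones
$\cone(w_j,w_{j+1})$ cut out a simple closed curve on the unit sphere.
Choose rational linear forms $l_1,\ldots,l_h$ such that these cones
are unions of cones of the arrangement $\{l_j=0\}$, and such that the
curve is divided into more than $k$ arcs.

Set $\chi:=\sum|l_j|$. Let $\chi'$ be the function which is linear on
the cones of $\Phi$ and agrees with $\chi$ on the rays of $\Phi$. For
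small rational $\eps>0$ the function $g-\eps\chi'$ is strictly convex
for $\Phi$. Hence $g':=g-\eps\chi'+\eps\chi$ is strictly convex for
the common refinement of $\Phi$ and the arrangement. It is positive
outside $0$ and equals $1$ at all $w_j$. The faces of
$\Pi':=\{g'\le1\}$ thus span this common refinement, and our curve
gives the required cycle. \endproof

\bigskip

Now let $\ol\Sigma$ be a projective fan in a lattice $\ol N$ of rank
$e$, and let $n\ge\max(3,e)$. Put $l:=n-e$ and
$N:=\ol N\oplus\ZZ^l$. Denote by $\Sigma$ the set of cones
$\sigma=\ol\sigma\times\RR^l$, where $\ol\sigma$ runs through the
maximal cones of $\ol\Sigma$.

\begin{proposition}\label{long}
  For every $k\ge2$ there is a $k$-separable complete simplicial fan
  $\Delta_1$ in $N$ with the following properties.
  \begin{enumerate}
  \item[\rm (a)] Each cone of $\Delta_1$ is contained in some
    $\sigma\in\Sigma$.
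  \item[\rm (b)] For each $\sigma\in\Sigma$ there is a spiral of
    regular two-dimensional cones of $\Delta_1$ whose union generates
    $\sigma$ as a convex cone.
  \item[\rm (c)] If $n\ge4$, then some maximal cone of $\Delta_1$ has
    no member of these spirals as a face.
  \end{enumerate}
\end{proposition}

\proof Let $G\subset N$ consist of the primitive ray generators of
$\ol\Sigma$ and, if $l\ge1$, the standard basis $e_1,\ldots,e_l$ of
$\ZZ^l$ together with $e_0:=-e_1-\ldots-e_l$. Each $\sigma\in\Sigma$
is generated by $G_\sigma:=G\cap\sigma$. In $N_\RR\oplus\RR$ we put
$t:=(0,1)$ and lift the elements of $G$ by
$$ \wh v:=(v,0)\quad\text{for }v\in G\cap\ol N,\qquad
   \wh e_j:=(e_j,1).$$

\medskip

{\it Step 1: an axis for each cone.}\enspace Fix $\sigma\in\Sigma$. We
claim that there is a rational vector $\wh o=(o,c)\ne0$, with $o$ in
the interior of $\sigma$, such that in the $n$-dimensional space
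$W:=(N_\RR\oplus\RR)/\RR\wh o$ the following holds: the images of the
$\wh v$, $v\in G_\sigma$, generate pairwise distinct extremal rays of
the cone $C$ spanned by them, $C$ is strictly convex of dimension $n$,
and the image of $t$ is interior to $C$.

If $e\ge2$, let $o$ be the sum of the primitive generators of
$\ol\sigma$ and put $\wh o:=(o,-1)$. Identify $W$ with $N_\RR$ by
sending $t$ to $o$. Then $C$ is generated by $\ol\sigma$ and the
vectors $o+e_j$. For $l=0$ the claim is clear. For $l\ge1$, a cross
section of $C$ through $o$ is the convex hull of two polytopes of
positive dimensions $e-1$ and $l$. They lie in complementary affine
subspaces and both have $o$ as a relative interior point. So all their
vertices remain vertices, and $o$ is an interior point.

If $e\le1$, then the $\wh v$, $v\in G_\sigma$, form a basis of
$N_\RR\oplus\RR$ with $n+1\ge4$ elements. Put $\wh o:=\sum c_v\wh v$
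with $c_v=\pm1$, where each sign occurs at least twice and, for $e=1$,
the generator of $\ol\sigma$ has the sign $+$. Then $o$ is interior to
$\sigma$. Both signs are still present after any one $v$ is removed.
Hence there is a linear form vanishing on $\wh o$ and $\wh v$ and
positive on the other basis vectors. This gives strict convexity of
$C$ and the statement on the rays. Finally, $t$ is the mean of the
$\wh e_j$, so all coordinates of $t+\eps\wh o$ are positive for small
$\eps>0$. The claim is proved.

\medskip

{\it Step 2: a ring of quadrilateral cones.}\enspace Apply
Lemma~\ref{cycle} to a rational cross section $\Pi$ of $C$. We obtain
a cone $C'\supset C$ over $\Pi'$ and a cycle of $r>k$ extremal rays of
$C'$. Lift these rays to rational vectors $\wh b_1,\ldots,\wh b_r$ of
$N_\RR\oplus\RR$, and write $b_i$ for the component of $\wh b_i$ in
$N_\RR$. For the rays of $C$ we take the vectors $\wh v$. For the
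other rays we add a large multiple of $\wh o$, so that $b_i$ is
interior to $\sigma$. Set
$$ \wh a_i:=\wh b_i+\wh o,\qquad a_i:=b_i+o .$$
Every $a_i$ is interior to $\sigma$.

Let $\wh\sigma$ be the cone generated by $t$ and all $\wh a_i$,
$\wh b_i$. It is strictly convex, since its generators have non-zero
images in $C'$. The faces of $\wh\sigma$ not containing $t$ project to
a fan $\Xi_\sigma$ with support $\sigma$. They form the graph of a
function $\psi_\sigma$ which is strictly convex across the interior
walls of $\Xi_\sigma$.

Consider a linear form on $W$ which is non-negative on $C'$ and cuts
out the face spanned by the $i$-th and the $(i+1)$-st ray of the
cycle. Its pullback is positive on all listed generators of
$\wh\sigma$ except $\wh a_i,\wh b_i,\wh a_{i+1},\wh b_{i+1}$, where it
vanishes. Consequently $o,b_i,b_{i+1}$ are linearly independent, and
$$ \kappa_i:=\cone(a_i,b_i,a_{i+1},b_{i+1}) $$
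belongs to $\Xi_\sigma$. The vectors $a_1,b_1,\ldots,a_r,b_r$ span
$2r$ different rays of $\Xi_\sigma$, and $\kappa_i$ is a cone over a
quadrilateral, with the relation
$$ b_i+a_{i+1}=a_i+b_{i+1}. \leqno(*) $$

On a proper face of $\sigma$, both $\Xi_\sigma$ and $\psi_\sigma$
depend only on the elements of $G$ lying in that face. So, letting
$\sigma$ vary, they glue to a complete fan $\Xi$ and a function
$\psi$. If $\varphi$ is the pullback of a strictly convex function for
$\ol\Sigma$, then $\varphi+\eps\psi$ is strictly convex for $\Xi$ when
$\eps>0$ is small. Thus $\Xi$ is projective. We refer to the cones
$\kappa_i$, for all $\sigma$, as {\it ring cones}.

\medskip

{\it Step 3: cutting the rings.}\enspace Take all cones of $\Xi$ of
dimension at least three other than the ring cones. Subdivide them at
interior rays, in order of decreasing dimension. In the resulting
projective fan $\Xi'$, each cone is either simplicial or the direct
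sum of one ring cone and a simplicial cone. Hence choosing one of the
two diagonals in every ring cone defines a complete simplicial fan
with the same rays as $\Xi'$. Let $\Delta_0$ be the fan given by all
the diagonals $\cone(b_i,a_{i+1})$.

Select one ring cone $\kappa_j$ in every $\sigma$ and switch to the
other diagonal in just these cones. We call the result a {\it switched
fan}, and claim that it is projective. Define a function $\eta$,
linear on its cones, by choosing in every $\sigma$ values
$$ \eta(a_{j+1})>\eta(a_{j+2})>\ldots>\eta(a_{j+r})=\eta(a_j) $$
and letting $\eta$ vanish on all other rays. By $(*)$, the function
$\eta$ is strictly convex across each wall that cuts a maximal cone of
$\Xi'$. Adding a small positive multiple of $\eta$ to a strictly
convex function for $\Xi'$ proves the claim.

A maximal cone of $\Delta_0$ lies in a unique maximal cone of $\Xi'$,
and the latter has at most one ring cone as a face. Each ring has more
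than $k$ members. Therefore any $k$ maximal cones of $\Delta_0$ belong
to a common switched fan.

\medskip

{\it Step 4: twisting.}\enspace Replace each $a_{i+1}$ by a rational
vector
$$ a'_{i+1}=\alpha_i\,o+\beta_i\,b_{i+1}-\gamma_i\,b_i ,$$
where $(\alpha_i,\beta_i,\gamma_i)$ is close to $(1,1,0)$ and
$\gamma_i>0$. We can do this in such a way that
$\tau_i:=\cone(b_i,a'_{i+1})$ is regular. Indeed, extend the primitive
vector on the ray of $b_i$ to a basis of the rank three lattice
$N\cap(\RR o+\RR b_i+\RR b_{i+1})$. A lattice vector with coordinates
$(x,y,z)$ spans a regular cone with $b_i$ as soon as $\gcd(y,z)=1$.
The rays of such vectors are dense, as one sees by taking for $|z|$ a
large prime.

If the displacements are small enough, $\Delta_0$ turns into a
complete simplicial fan $\Delta_1$, the finitely many switched fans
stay projective, and each $a'_i$ is interior to its cone $\sigma$.
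Hence $\Delta_1$ is $k$-separable and satisfies (a). The points
$$ p_i:=\frac{a'_{i+1}+\gamma_ib_i}{\alpha_i},\qquad
   q_{i+1}:=\frac{\beta_i}{\alpha_i}\,b_{i+1} $$
exhibit $\tau_1,\ldots,\tau_r$ as a spiral. All elements of $G_\sigma$
occur among the $b_i$, so (b) holds.

Finally let $n\ge4$. Then $\cone(a_1,b_1)$ is a face of at least three
three-dimensional cones of the complete fan $\Xi$, and only two of
these are ring cones. So some three-dimensional cone was subdivided in
Step~3, and $\Xi'$ has a simplicial maximal cone. No diagonal of a
ring cone is a face of it. The corresponding cone of $\Delta_1$ is as
required in (c). \endproof

\section{Construction of Fans with Many Spirals}

In this section we construct a family of cones all of whose small
subfamilies are separable, although it cannot be split into few parts
without one part containing a spiral. Then we show how to insert such
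a family into a complete fan.

We use Gallai's theorem (see \cite{GRS}, Section~2.3): for a finite
set $P\subset\ZZ^2$ and $m\ge1$ there is a finite set $Q\subset\ZZ^2$
such that in every partition of $Q$ into $m$ parts, some part contains
a set $c+\lambda P$ with $c\in\ZZ^2$ and an integer $\lambda>0$.

\begin{proposition}\label{many}
  Let $k\ge2$ and $m\ge1$. There is a finite set $\mathcal F$ of
  regular two-dimensional cones in $\ZZ^4$, contained in a strictly
  convex cone and meeting pairwise only in $0$, such that
  \begin{enumerate}
  \item[\rm (a)] every subset of $\mathcal F$ with at most $k$
    elements is separable,
  \item[\rm (b)] in every partition of $\mathcal F$ into $m$ parts,
    some part contains a spiral.
  \end{enumerate}
\end{proposition}

\proof Identify $\ZZ^4$ with $\ZZ[\ii]^2\subset\CC^2$. Consider the
narrow sector $S:=\cone(1,k^2+\ii)\subset\CC$ and the graphs
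$$ \tau_z:=\{(x,zx);\ x\in S\},\qquad z\in\ZZ[\ii]. $$
They are regular because $S$ is, and they meet pairwise only in $0$.
The form $\re x$ is positive on each $\tau_z\setminus0$, so finitely
many of them always generate a strictly convex cone.

We first show that {\it any\/} $k$ of the $\tau_z$ are separable. Let
$z_1,\ldots,z_k$ be distinct. With rational numbers $c_j$ yet to be
chosen, put
$$ u_j(x,y):=2\re(\ol z_jy)-|z_j|^2\re x+c_j\im x .$$
A non-zero point of $\tau_{z_h}$ is a positive multiple of $(x,z_hx)$
with $x=1+\ii s$ and $0\le s\le k^{-2}$. At such a point we have
$$ u_h-u_j=|z_h-z_j|^2+s\,e_{jh},\qquad
   e_{jh}:=c_h-c_j+2\im(\ol z_jz_h). $$
Note that $e_{hj}=-e_{jh}$. Take a spanning tree of minimal total
Euclidean length on the points $z_j$, and choose the $c_j$ such that
$e_{jh}=0$ along its edges.

Now let $j\ne h$ be arbitrary and put $d:=|z_h-z_j|$. Let
$z_j=w_0,w_1,\ldots,w_t=z_h$ be the path in the tree. By minimality,
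each of its edges has length at most $d$. Subtract from $e_{jh}$ the
vanishing terms belonging to these edges. The $c$'s cancel, and there
remains
$$ e_{jh}=-2\sum_{a=0}^{t-1}
   \im\Bigl(\ol{(w_a-w_0)}\,(w_{a+1}-w_a)\Bigr). $$
Since $|w_a-w_0|\le ad$, we get $|e_{jh}|\le t(t-1)d^2<k^2d^2$. Thus
$u_h>u_j$ on $\tau_{z_h}\setminus0$, as required.

Next we produce a spiral. Choose $r$ such that $2\pi/r$ is smaller
than the angle of $S$, and put $\zeta:=\exp(2\pi\ii/r)$. There is a
$w\in\CC$ such that $w/(\zeta-1)$ and $w\zeta/(\zeta-1)$ are both
interior to $S$. Choose $z_j\in\QQ[\ii]$ close to $\zeta^j$ for
$j=1,\ldots,r$. Then the numbers
$$ x_j:=\frac{wz_{j+1}}{z_{j+1}-z_j},\qquad
   x_j':=\frac{wz_j}{z_{j+1}-z_j} $$
are interior to $S$. They do not change when we clear denominators, so
we may assume that $P:=\{z_1,\ldots,z_r\}$ lies in $\ZZ[\ii]$. The
equations
$$ (x_j,z_jx_j)-(x_j',z_{j+1}x_j')=(w,0) $$
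show that $\tau_{z_1},\ldots,\tau_{z_r}$ is a spiral.

The linear automorphism $(x,y)\mapsto(x,cx+\lambda y)$ takes $\tau_z$
to $\tau_{c+\lambda z}$. Hence every set $c+\lambda P$ yields a spiral
too. With $Q$ as in Gallai's theorem, the set
$\mathcal F:=\{\tau_z;\ z\in Q\}$ has the stated properties. \endproof

\begin{lemma}\label{complete}
  Let $k\ge2$ and let $\tau_1,\ldots,\tau_r$ be strictly convex
  rational two-dimensional cones in $N_\RR$ meeting pairwise only in
  $0$. If every set of at most $k$ of them is separable, then they all
  belong to a $k$-separable complete fan.
\end{lemma}

\proof Let $I\subset\{1,\ldots,r\}$ with $2\le|I|\le k$. The families
$(u_i)_{i\in I}$ satisfying $u_i>u_j$ on $\tau_i\setminus0$ for all
$i\ne j$ form a non-empty open set. Choose $k(n-1)+1$ rational
families from it, and define the {\it tie set\/} of a family as the
union of the hyperplanes $\{u_i=u_j\}$, $i\ne j$. For a general
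choice, any $n$ of these tie sets have only the origin in common. Call
a cone {\it small\/} if, for each $I$, it meets at most $n-1$ of the
tie sets outside the origin. By compactness, every cone whose trace on
the unit sphere has sufficiently small diameter is small.

Choose strictly convex rational $n$-dimensional cones $\nu_i$
containing $\tau_i\setminus0$ in their interior. We take them so thin
that $u_i>u_j$ holds on $\nu_i\setminus0$ for all chosen families. In
particular, the $\nu_i$ meet pairwise only in $0$. Let $\Xi$ be the
fan of a rational hyperplane arrangement which contains the facet
hyperplanes of all $\nu_i$ and is so fine that its cones are strictly
convex and small. It has a rational strictly convex function $\chi$.

Fix $i$ and choose a rational linear form $\lambda$ with
$\lambda<\chi$ on $\nu_i\setminus0$. Lift the rays of $\Xi$ in the
boundary of $\nu_i$ to the graph of $\chi$, and lift the two rays of
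$\tau_i$ to the graph of $\lambda$. The lower convex hull of these
rays is the graph of a function $\chi_i$ on $\nu_i$ and defines a
subdivision of $\nu_i$. This subdivision contains $\tau_i$, which is
cut out by the graph of $\lambda$. On the boundary of $\nu_i$ it
agrees with $\Xi$, and there $\chi_i=\chi$.

Let $\Xi_i$ be the complete fan obtained from $\Xi$ by using this
subdivision inside $\nu_i$. It is projective. Indeed, extend $\chi_i$
by $\chi$ outside $\nu_i$ and add a large multiple of $\sum|l|$, where
$l$ runs through the facet forms of $\nu_i$. The added function is
convex, linear on the cones of $\Xi_i$, and strictly convex across the
walls in the boundary of $\nu_i$. Across all other walls $\chi_i$ is
already strictly convex.

Let $\Delta$ arise from $\Xi$ by making all $r$ replacements at once.
Given at most $k$ maximal cones of $\Delta$, let $I$ be the set of
those $i$ for which $\nu_i$ contains one of them. If $|I|\le1$, the
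given cones belong to one of the projective fans $\Xi$, $\Xi_i$, and
we are done.

Otherwise, observe that the given cones not contained in any $\nu_i$
are small. So one of the families $(u_i)_{i\in I}$ has a tie set
meeting these cones only in $0$. It follows that for every given cone
$\gamma$ there is an index $i(\gamma)\in I$ with
$$ \gamma\in\Xi_{i(\gamma)},\qquad
   u_{i(\gamma)}>u_j\ \text{ on }\gamma\setminus0\
   \text{ for all }j\in I\setminus\{i(\gamma)\}. $$
Let $w_\gamma$ be the linear piece on $\gamma$ of the strictly convex
function of $\Xi_{i(\gamma)}$. For small rational $\eps>0$ the forms
$u_{i(\gamma)}+\eps w_\gamma$ separate the given cones: the first
summand deals with pairs having different indices, and the second with
pairs having the same index. \endproof

\begin{lemma}\label{pullback}
  Let $\Delta_1$ and $\Delta_2$ be $k$-separable complete fans in $N$.
  Let $\varrho\colon N_\RR\to N_\RR$ be a map which is rational linear
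  on each cone of $\Delta_1$. Then the cones
  $\gamma\cap\varrho^{-1}(\gamma')$, where $\gamma\in\Delta_1$ and
  $\gamma'\in\Delta_2$, form a $k$-separable complete fan.
\end{lemma}

\proof On each $\gamma\in\Delta_1$ we take the subdivision induced by
a linear map to the fan $\Delta_2$. These subdivisions agree on common
faces, so they form a complete fan. Consider at most $k$ of its
maximal cones, and write them as
$\delta_j=\gamma_j\cap\varrho^{-1}(\gamma'_j)$ with maximal cones
$\gamma_j$ and $\gamma_j'$. Let the forms $u_j$ separate the
$\gamma_j$ and let the forms $u_j'$ separate the $\gamma_j'$, equal
cones receiving equal forms. Denote by $\varrho_j$ the linear map
agreeing with $\varrho$ on $\gamma_j$, and put
$$ v_j:=u_j+\eps\,u_j'\circ\varrho_j .$$
Let $x$ generate a ray of $\delta_j$. If $x\notin\gamma_h$, then
$v_j(x)>v_h(x)$ for small $\eps>0$. If $x\in\gamma_h$, then
$v_j(x)-v_h(x)=\eps(u_j'-u_h')(\varrho(x))$. This number is
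non-negative, and it vanishes precisely when $x\in\delta_h$. So the
$v_j$ separate the $\delta_j$. \endproof

\section{Proof of the Theorems}

Two lemmas translate the combinatorics into statements on affine
neighbourhoods. The first uses the same quasi-projectivity argument as
\cite{AH}, Section~1.

\begin{lemma}\label{Ak}
  Let $\Delta$ be a $k$-separable complete fan and let
  $X\to X_\Delta$ be a projective morphism of varieties. Then $X$ has
  property $A_k$.
\end{lemma}

\proof Any $k$ points of $X_\Delta$ lie in the union $V$ of the affine
charts $X_\gamma$ of at most $k$ maximal cones $\gamma$. Separate
these cones by forms $u_\gamma\in M$. The character
$\chi^{u_\gamma-u_{\gamma'}}$ is regular on $X_\gamma$ and is non-zero
exactly on $X_\gamma\cap X_{\gamma'}$. Hence the characters
$\chi^{-u_\gamma}$ define a morphism from $V$ to a projective space
under which the standard charts have the preimages $X_\gamma$. This
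morphism is affine, so $V$ is quasi-projective. Then so is its
preimage in $X$, and finite subsets of a quasi-projective variety have
affine neighbourhoods. \endproof

\bigskip

Let $\Delta$ be a complete fan of regular cones with primitive ray
generators $v_\rho$. For an invariant divisor $D=\sum d_\rho D_\rho$
on $X_\Delta$ put
$$ U_D:=\{u\in M;\ u(v_\rho)\le d_\rho\text{ for all }\rho\}. $$
The characters $\chi^{-u}$, $u\in U_D$, form a basis of the sections
of $\mathcal O(D)$. The section $\chi^{-u}$ is non-zero at $x_\tau$ if
and only if $u(v_\rho)=d_\rho$ for all rays $\rho$ of $\tau$. Suppose
that $x_\tau$ is not a base point of $|D|$. Then these $u$ are exactly
the elements of $U_D(\tau)$, which is thus non-empty. Moreover, the
map defined by our basis sends $x_\tau$ to the point whose coordinates
are $1$ for $u\in U_D(\tau)$ and $0$ otherwise.

\begin{lemma}\label{noaffine}
  Suppose that a complete fan $\Delta$ of regular cones contains a
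  spiral $\tau_1,\ldots,\tau_r$. Then no quasi-projective open subset
  of $X_\Delta$ contains all the points $x_{\tau_i}$.
\end{lemma}

\proof Otherwise these points lie in an affine open subset $V$. Its
complement is the support of an effective divisor $E$. For large $s$,
the constant $1$ and a finite set of generators of $\mathcal O(V)$ are
sections of $\mathcal O(sE)$. So $|sE|$ has no base point in $V$ and
separates the points of $V$. Let $D$ be an invariant divisor linearly
equivalent to $sE$. The sets $U_D(\tau_i)$ are non-empty, and by
Lemma~\ref{spiral} they coincide. Hence $|D|$ does not separate
$x_{\tau_1}$ from $x_{\tau_2}$, a contradiction. \endproof

\bigskip

For the rest of this section, $\ol\Sigma$ is the fan of $Z$, and
$\Sigma$ and $\Delta_1$ are as in Proposition~\ref{long}.

\begin{proposition}\label{reduction}
  Let $\Delta$ be a refinement of $\Delta_1$ by regular cones which
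  contains the spirals of Proposition~{\rm\ref{long}\,(b)}. Then
  $X:=X_\Delta$ is not projective, and the projection $N\to\ol N$
  defines a surjective toric morphism $q\colon X\to Z$ satisfying
  assertion {\rm (ii)} of Theorem~{\rm 1}.
\end{proposition}

\proof By Lemma~\ref{noaffine}, the variety $X$ is not projective. The
morphism $q$ exists by \ref{long}\,(a). It is proper, and over the
normal variety $Z$ it is birational to $Z\times\PP_l$. Hence it is
surjective and $q_*\mathcal O_X=\mathcal O_Z$.

Let $D$ be a nef invariant divisor on $X$. It is base point free by
\cite{CLS}, Theorem~6.3.12. So $U_D(\tau)\ne\emptyset$ for all
$\tau\in\Delta$, and the function $f:=\max_{u\in U_D}u$ satisfies
$f(v_\rho)=d_\rho$ for all rays. Let $\sigma\in\Sigma$. By
Lemma~\ref{spiral}, one form $u_\sigma\in U_D$ is maximal on all
members of the spiral of $\sigma$. These generate $\sigma$, so
$f=u_\sigma$ on $\sigma$.

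After adding a principal divisor to $D$, we may assume that one of the
$u_\sigma$ is zero. Since every $\sigma$ contains $\RR^l$, all
$u_\sigma$ then vanish on $\RR^l$. They are therefore the local data
of a Cartier divisor on $Z$ whose pullback is $D$.

Now let $g\colon X\to Y$ be a morphism to a locally closed subvariety
$Y\subset\PP_s$. Then $g^*\mathcal O(1)$ is nef, and hence isomorphic
to $q^*\mathcal L$ for a line bundle $\mathcal L$ on $Z$. By the
projection formula, the sections defining $g$ come from sections of
$\mathcal L$. As $q$ is surjective, these have no common zero, the
morphism they define takes values in $Y$, and it is the only morphism
$h\colon Z\to Y$ with $g=h\circ q$. \endproof

\bigskip

\noindent{\it Proof of Theorem 1.}\enspace Choose a refinement
$\Delta$ of $\Delta_1$ by regular cones which keeps the regular cones
of $\Delta_1$ and for which $X_\Delta\to X_{\Delta_1}$ is projective.
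Lemma~\ref{Ak} gives (i) for $X:=X_\Delta$. The spirals consist of
regular cones and thus survive in $\Delta$. So
Proposition~\ref{reduction} gives the remaining assertions. \endproof

\bigskip

\noindent{\it Proof of Theorem 2.}\enspace Let $\omega\in\Delta_1$ be
a maximal cone as in \ref{long}\,(c). Take the set $\mathcal F$ of
Proposition~\ref{many} and regard $\ZZ^4$ as a direct summand of $N$.
Every $n$-dimensional rational cone contains an $n$-dimensional
regular one. Dually, every strictly convex rational cone is contained
in an $n$-dimensional regular one. After applying an automorphism of
$N$ to $\mathcal F$, we may therefore assume that all its members lie
in $\omega$. By Lemma~\ref{complete} there is a $k$-separable complete
fan $\Delta_2$ containing $\mathcal F$.

Since $\Delta_1$ is simplicial, there is a map
$\varrho\colon N_\RR\to\omega$ which is linear on the cones of
$\Delta_1$, is the identity on $\omega$, and sends all rays of
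$\Delta_1$ outside $\omega$ to zero. Lemma~\ref{pullback} yields a
$k$-separable refinement $\Delta_3$ of $\Delta_1$.

For $\tau\in\mathcal F$ we have $\tau=\omega\cap\varrho^{-1}(\tau)$,
so $\mathcal F\subset\Delta_3$. Next let $\tau$ be a member of one of
the spirals of \ref{long}\,(b). It is not a face of $\omega$, so at
most one of its two rays lies in $\omega$. Thus $\varrho(\tau)$ has
dimension at most one and lies in a single cone of $\Delta_2$. Hence
$\tau\in\Delta_3$ as well.

Resolve $\Delta_3$ as in the proof of Theorem~1, obtaining a fan
$\Delta$ that still contains all these regular cones. By
Lemma~\ref{Ak} and Proposition~\ref{reduction}, the variety
$X:=X_\Delta$ satisfies (i) and (ii). Suppose that
$X=V_1\cup\ldots\cup V_m$ with open subsets $V_j$. Assign to each
$\tau\in\mathcal F$ an index $j$ with $x_\tau\in V_j$. By
\ref{many}\,(b), some $V_j$ contains the distinguished points of a
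whole spiral. By Lemma~\ref{noaffine}, this $V_j$ is not
quasi-projective. \endproof

\begin{remark}
  The theorems can be restated for the quotient problem of \cite{AH}.
  By Cox's construction \cite{Co}, our variety $X$ is the orbit space
  of a free action of a torus $H$ on an open toric subvariety $\wh X$
  of an affine space. The $H$-invariant morphisms on $\wh X$ are the
  morphisms on $X$. So every projective toric variety $Z$ is the
  quotient, in the category of quasi-projective varieties, of a free
  torus action whose orbit space is smooth, complete, of any given
  dimension $n\ge\max(3,\dim Z)$, and has property $A_k$.
\end{remark}

\section{Examples}

We first display the mechanism of Proposition~\ref{long} in the
smallest case, where $Z$ is a point and $n=3$.

\begin{example}\label{ex3}
  In $\ZZ^3$ let $o:=(0,0,1)$, and consider the vectors
  $$\begin{array}{ll}
    b_1:=(1,0,1),   & \qquad a_2':=(-1,2,2),\\
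    b_2:=(0,1,-1),  & \qquad a_3':=(-2,-1,8),\\
    b_3:=(-1,0,1),  & \qquad a_4':=(1,-2,2),\\
    b_4:=(0,-1,-1), & \qquad a_1':=(2,1,8).
  \end{array}$$
  The four cones $\tau_i:=\cone(b_i,a'_{i+1})$ are regular. Under
  projection along $o$, only consecutive ones overlap, and over the
  overlap $\tau_i$ lies strictly above $\tau_{i+1}$. So they are the
  maximal cones of a fan. They form a spiral, because
  $$ a'_{i+1}+b_i-2b_{i+1}=5o. $$
  The $b_i$ span $\RR^3$ and sum to zero, so they generate $\RR^3$ as
  a cone. The proof of Proposition~\ref{reduction} shows that {\it
  every\/} smooth complete toric threefold whose fan contains these
  four cones has a point as its projective reduction.
  \quad$\diamondsuit$
\end{example}

In Proposition~\ref{many} the sector $S$ has to become narrower as $k$
grows. A wide sector produces short spirals:

\begin{example}\label{ex4}
  Take $S:=\cone(1,-1+\ii)$ and define the regular cones
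  $\tau_z\subset\CC^2$ as before. The points $x':=2+\ii$ and
  $x:=\ii x'$ are interior to $S$, and for every $z$ we have
  $$ (x,zx)-(x',\ii zx')=(-3+\ii,\,0). $$
  Hence $\tau_1,\tau_{\ii},\tau_{-1},\tau_{-\ii}$ is a spiral. By
  Lemma~\ref{noaffine}, no smooth complete toric fourfold whose fan
  contains these cones has property $A_4$. \quad$\diamondsuit$
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} A.~A'Campo-Neuen, J.~Hausen: Quasi-projective reduction
  of toric varieties. arXiv:math/9805118.

\bibitem{Be} O.~Benoist: Quasi-projectivity of normal varieties.
  Int. Math. Res. Not. (2013); arXiv:1112.0975.

\bibitem{Co} D.~A.~Cox: The homogeneous coordinate ring of a toric
  variety. J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little, H.~K.~Schenck: Toric Varieties.
  Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Ed} H.~Edelsbrunner: An acyclicity theorem for cell complexes
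  in $d$ dimensions. Combinatorica 10 (1990), 251--260.

\bibitem{FP} O.~Fujino, S.~Payne: Smooth complete toric threefolds
  with no nontrivial nef line bundles. Proc. Japan Acad. Ser. A 81
  (2005), 174--179.

\bibitem{Fu} W.~Fulton: Introduction to Toric Varieties. Princeton
  University Press, 1993.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild, J.~H.~Spencer: Ramsey
  Theory. Second edition, Wiley, 1990.

\bibitem{Kl} S.~L.~Kleiman: Toward a numerical theory of ampleness.
  Ann. of Math. 84 (1966), 293--344.

\bibitem{Od} T.~Oda: Convex Bodies and Algebraic Geometry. Springer,
  1988.

\bibitem{RV} M.~Roth, R.~Vakil: The affine stratification number and
  the moduli space of curves. In: Algebraic Structures and Moduli
  Spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.

\bibitem{Wl1} J.~W\l odarczyk: Embeddings in toric varieties and
  prevarieties. J. Algebraic Geom. 2 (1993), 705--726.

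\bibitem{Wl2} J.~W\l odarczyk: Maximal quasiprojective subsets and the
  Kleiman--Chevalley quasiprojectivity criterion. J. Math. Sci. Univ.
  Tokyo 6 (1999), 41--47.

\end{thebibliography}

\end{document}
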